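\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hdv}{\widehat{\operatorname{div}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Gravity, Confining Gauge Fields and Static Black Holes\\ with Arbitrary Flux Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Einstein gravity coupled to the confining gauge field with Lagrangian $-\frac14F^2-\frac{f_0}{2}\sqrt{-F^2}$, at zero effective cosmological constant. The known charged black holes of this system are spherical and have two parameters. We prove that the heavy ones belong to an infinite-dimensional family. Every smooth positive angular distribution of electric flux with total charge $Q<1/(\sqrt{8\pi}f_0)$ is carried by static black holes of all sufficiently large masses, and the bound on $Q$ is sharp. These black holes have smooth horizons, obey the dominant energy condition and in general have no spatial symmetry. Their horizons approximate any shape of positive curvature. They satisfy a first law with an angle-dependent potential. The results extend to a class of confining Lagrangians which includes the confining phase of $R+\alpha R^2$ gravity.
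\end{abstract}

\section{Introduction}

We consider static black holes of gravity coupled to a gauge field whose Lagrangian contains the term $-\frac{f_0}{2}\sqrt{-F^2}$. Guendelman, Kaganovich, Nissimov and Pacheva \cite{GKNP1,GKNP2} found the spherical solutions and derived their first law. When the effective cosmological constant $\Lambda_{\rm eff}=\Lambda_0+2\pi f_0^2$ vanishes, these are the ``hedgehog'' black holes
\begin{equation}\label{sph}
ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2ds^2_{S^2},\qquad
A=1-\sqrt{8\pi}|Q|f_0-\frac{2m}{r}+\frac{Q^2}{r^2},
\end{equation}
whose spatial infinity is a cone over a round sphere.

Here we remove the assumption of spherical symmetry and obtain the following:
\begin{itemize}
\item \emph{Arbitrary cones.} Every metric on $S^2$ with Gauss curvature $K>1$ is the cross-section at infinity of static black holes of all sufficiently large masses. It need not be close to a round metric. The condition $K\ge1$ is necessary.
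\item \emph{Flux hair.} The charge $Q$ is replaced by a free positive function on the sphere. At fixed large mass and fixed charge the solutions form an infinite-dimensional family.
\item \emph{Horizons of any convex shape}, up to scale and an arbitrarily small $C^2$ error.
\item \emph{A first law} $\delta M=\frac{\kappa}{8\pi}\delta A_H+\oint\Phi\,\delta\Omega$, where $\Omega$ is the flux two-form. It contains the law of \cite{GKNP2} for (\ref{sph}) as a special case.
\end{itemize}

In asymptotically flat Einstein--Maxwell theory such hair is excluded by Israel's theorem \cite{Israel}. Non-spherical static black holes are known with charged vector fields \cite{RW}, and with anti-de Sitter asymptotics, both numerically \cite{HR} and through the implicit function theorem near a given solution \cite{CDK}.

The closest earlier results concern radial strings. A Letelier cloud \cite{Letelier} with arbitrary angular density gives an exact warped-product black hole \cite{Ivanov,BF}; see also \cite{FFP,Kozaki}. We use that metric as the zeroth approximation. A Maxwell field can be added to it \cite{BF}, but as an independent field with uniform flux. In the confining theory a single flux produces both the string-like tension and the Maxwell pressure. A warped product with a radial field has an angle-independent field strength, and so forces this flux to be uniform. One therefore has to solve the partial differential equations. The perturbation is singular, because the Maxwell term supplies the highest angular derivatives of the flux. To our knowledge no non-spherical charged static black hole of this theory has been constructed before.

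We close the introduction by recalling why such Lagrangians are of interest. According to 't Hooft \cite{tHooft}, linear confinement requires an energy density which is linear in the displacement field $D$ at small $D$. The square-root model \cite{GG} has this property, and so does the leading-logarithm model \cite{AP}. Our proof uses only this behaviour, analyticity, and the positivity of the next coefficient.

\section{Einstein Gravity Coupled to a Confining Gauge Field without Spherical Symmetry}

We absorb the bare cosmological constant into the gauge field Lagrangian and write
\begin{equation}\label{action}
S=\int d^4x\sqrt{-G}\,\Big[\frac{R(G)}{16\pi}+L(E)\Big],\qquad E=\sqrt{-F^2/2}.
\end{equation}
We assume that $L$ is real-analytic near some $a>0$, and that
\begin{equation}\label{class}
L(a)=L'(a)=0,\qquad L''(a)=1/e^2>0 .
\end{equation}
The model of \cite{GKNP2} with $\Lambda_{\rm eff}=0$ has $L=\frac12(E-a)^2$, $a=f_0/\sqrt2$ and $e=1$. For an electrostatic field the displacement is $D=L'(E)$ and the energy density is
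\[
\rho=ED-L=aD+\tfrac12e^2D^2+O(D^3).
\]
The pressure is $-\rho$ along the field and $L$ across it.

Let $h$ be a smooth metric on $S^2$, with area form $\omega_h$, total area $|h|$ and Gauss curvature $K$. For a length $\ell$ put
\[
q=K-1,\qquad \eps=\frac{e^2}{8\pi a^2\ell^2}.
\]

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (\ref{class}) and $K>1$. There is $\ell_0$, locally uniform in $h$, such that for every $\ell>\ell_0$ the theory (\ref{action}) has a smooth static solution on $\mathbb R\times(1,\infty)\times S^2$,
\begin{equation}\label{ansatz}
ds^2=-N^2dt^2+\frac{\ell^2\alpha^2}{N^2}\,dr^2+\varrho^2\,\hat h,\qquad F=a\ell\,dt\wedge dr .
\end{equation}
Here $N,\alpha,\varrho$ are functions of $r$ and the angles, and $\hat h(r)$ is a metric on $S^2$ with area form $\omega_h$. The solution has the following properties.}
\begin{itemize}
\item[(a)] \emph{The metric and $F$ extend smoothly to a bifurcate Killing horizon at $r=1$, with surface gravity $\kappa=1/(2\ell)$.}
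\item[(b)] \emph{$N-1$, $\alpha-1$, $\varrho/(\ell r)-1$ and $\hat h-h$ are $O(1/r)$. They remain so after any number of angular derivatives and up to two derivatives $r\partial_r$.}
\item[(c)] \emph{$E>a$ everywhere, the dominant energy condition holds, and the flux form on every sphere $r={\rm const}$ is}
\begin{equation}\label{flux}
\Omega\equiv D\varrho^2\omega_h=\frac{K-1}{8\pi a}\,\omega_h .
\end{equation}
\item[(d)] \emph{The horizon metric is $\ell^2(h+O(\eps))$ in $C^2$. The Komar mass at infinity is $M=\frac{\ell|h|}{8\pi}(1+O(\eps))$.}
\end{itemize}
\emph{The solution varies smoothly along smooth families $(h,\ell)$.}
\medskip

The proof occupies the rest of this section and the next two. In (\ref{ansatz}) the radial coordinate is the electric potential, and the angles are constant along the field lines. Put $x=1/r$ and $z=1-x$, and from now on let a prime denote $\partial_x$. The unknowns $\Psi=(w,u,\zeta)$ are defined by
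\[
N^2=z\,e^{2u},\qquad \varrho=\frac{\ell}{x}\,e^{w-u},\qquad \hat h=h\,e^{2\zeta},
\]
where $\zeta$ is an $h$-symmetric trace-free endomorphism.

The gauge field equation is $d\Omega=0$, and we solve it by imposing (\ref{flux}). Since $E=a/\alpha$, this makes $\alpha$ and the pressure analytic functions of one small quantity $y$:
\begin{equation}\label{y}
\begin{gathered}
y\equiv\frac{e^2D}{a}=\eps\,q\,x^2e^{2(u-w)},\\
\alpha\equiv e^{2b},\quad b=-\frac y2+O(y^2),\qquad
\varpi\equiv\frac{L}{aD}=\frac y2+O(y^2).
\end{gathered}
\end{equation}

Write the metric as $-e^{2U}dt^2+\ell^2e^{-2U}g$, with
\[
g=\alpha^2dr^2+\gamma,\qquad \gamma=Pe^{2w}\hat h,\qquad P=r(r-1),
\]
and let $n$ be the $g$-unit normal to the spheres. The Einstein equations are
\begin{gather}
\Delta_gU=8\pi\ell^2e^{-2U}L=\frac{q\varpi}{Pe^{2w}},\label{U}\\
\cE\equiv{\rm Ric}_g-\tfrac12R_g\,g-2\,dU\otimes dU+|dU|^2g-8\pi\ell^2e^{-2U}(L\gamma-\rho\,n\otimes n)=0 .\label{E}
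\end{gather}
In the metric $g$ the spheres have mean curvature $\theta=(P_r/P+2w_r)/\alpha$. Their trace-free second fundamental form is $\hat k=-x^2\chi/\alpha$, where $\chi=\frac12\hat h^{-1}\hat h'$. The Raychaudhuri, Codazzi and Gauss identities read
\begin{gather*}
{\rm Ric}_{nn}=-\alpha^{-1}(\theta_r+\Delta_\gamma\alpha)-\tfrac12\theta^2-|\hat k|^2,\qquad
{\rm Ric}(n,\cdot)|_{S^2}=\dv_\gamma\hat k-\tfrac12d\theta,\\
{\rm Ric}_{nn}-\tfrac12R_g=-K_\gamma+\tfrac14\theta^2-\tfrac12|\hat k|^2 .
\end{gather*}

From here on $d$ is the differential on $S^2$. The operators $\nabla,\dv,\Delta$ refer to $h$, and hatted ones to $\hat h$. Let $\cR f=(zf')'$. The equation $\tr_\gamma\cE=0$ and Eq.~(\ref{U}) become, respectively,
\begin{align}
0={}&\cR w-u'+z\big(w'^2+u'^2+\tfrac12\tr\chi^2\big)+b'\Big(\frac2x-1-2zw'\Big)\nonumber\\
&+\frac{\alpha e^{-2w}}{x^2}\big[\hdv(\alpha\,db)-\alpha q\varpi\big],\label{E1}\\
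0={}&\cR u+(w'-b')(2zu'-1)+\frac{\alpha e^{-2w}}{x^2}\big[\hdv(\alpha\,du)-\alpha q\varpi\big].\label{E2}
\end{align}
The mixed components of $\cE$ are given by $Pe^{2w}\cE(n,\cdot)|_{S^2}=-z\,\cC$, where
\begin{equation}\label{C}
\cC=\hdv\big(e^{2w-2b}\chi\big)-e^{2w-2b}\Big[dw'-\frac{d(u-b)}{z}+\Big(\frac2x-2w'\Big)db+2u'du\Big].
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
\Psi=0\ \text{ at infinity }(x=0),\qquad u=b\ \text{ at the horizon }(x=1).
\end{equation}
The second one makes the surface gravity constant. For $\eps=0$ the solution is $\Psi=0$, which is the string-cloud metric of \cite{Ivanov,BF}.

\medskip\noindent\textbf{Remark.} Let $\cK$ be the six-dimensional space of one-forms dual to the conformal Killing fields of $h$. Let $\Pi$ be the $L^2$ projection onto $\cK^\perp$. The sphere has no transverse traceless tensors. Hence $\dv$ maps trace-free symmetric tensors of class $H^{s+1}$ isomorphically onto $\Pi H^s$. We shall therefore first solve only (\ref{E1}), (\ref{E2}), (\ref{bc}) and $\Pi\cC=0$, which we call the \emph{reduced system}. The other Einstein equations are recovered in Section 4.

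\section{Solution of the Reduced System}

The solution is obtained in three steps: (i) we choose $\eps$-dependent norms; (ii) we invert a linear operator uniformly in $\eps$; (iii) we estimate the remainder. Constants implied by $\lesssim$ and $O(\cdot)$ are independent of small $\eps$. They depend only on $L$, on $\min q$ and on bounds for finitely many derivatives of $h$.

\medskip\noindent\textbf{(i) Norms.}
Let $\|\cdot\|_s$ be the norm of $H^s(S^2)$, defined with powers of $1-\Delta$. Put
\[
|f|_s^2=\int_0^1\|f\|_s^2\,dx,\qquad |f|_{s,\infty}=\sup_x\|f\|_s,\qquad
[f]_s=|f|_s+|zf|_{s,\infty}+\sqrt\eps\,|zf|_{s+1}.
\]
Let $Y_s$ and $Z_s$ be the spaces with norms $|\cdot|_s$ and $[\cdot]_s$. By Hardy's inequality the mutually adjoint operators
\[
\cH f=\frac1z\int_x^1f,\qquad \cH^*f=\int_0^x\frac fz
\]
have norm at most $2$ on $L^2(0,1)$.

Let $X$ be the Banach space of triples $\Psi$ which vanish at $x=0$, have $w',u'\in Y_4$, and have finite norm
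\[
\|\Psi\|=|\cR w|_4+\eps|\Delta w|_4+|\cR u|_4+|x^{-2}\Delta u|_4+[\zeta']_4 .
\]
We also need the norms
\[
\|f\|_\cA=|f|_{4,\infty}+|f'|_4+\eps|f|_6,\qquad
\|f\|_\cM=|f|_{4,\infty}+\sqrt\eps\,\big(|f|_5+|zf|_{5,\infty}\big).
\]
Since $|\partial_x\|f\|_5^2|\le2\|f'\|_4\|f\|_6$, we have $\sqrt\eps|f|_{5,\infty}\lesssim\|f\|_\cA$. Thus $\cA\subset\cM\subset Z_4$ with uniform bounds.

For $f=w$ or $u$, the function $zf'$ vanishes at $x=1$. Hence $f'=-\cH\cR f$, and integration by parts gives $|\sqrt z f'|_5^2\le|\cR f|_4|f|_6$. Also $\zeta=\cH^*(z\zeta')$. It follows that
\begin{equation}\label{basic}
\|w\|_\cA+\|u\|_\cA+\|\zeta\|_\cM+[w']_4+[u']_4+|u|_{5,\infty}+|u|_6+|x^{-2}du|_5\lesssim\|\Psi\| .
\end{equation}

We use the standard product estimates $\|fg\|_3\lesssim\|f\|_4\|g\|_3$ and, for $s\ge4$, $\|fg\|_s\lesssim\|f\|_4\|g\|_s+\|f\|_s\|g\|_4$. They show that $\cA$ and $\cM$ are Banach algebras, and that $\cM$ acts by multiplication on $Y_4$, $Z_4$ and $Z_3$, all uniformly in $\eps$. Moreover,
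\begin{gather}
|z\,\xi\eta|_4\lesssim[\xi]_4[\eta]_4,\qquad
[\nabla f\otimes\xi]_3\lesssim\|f\|_\cM[\xi]_4,\qquad
[\cH\beta']_4\lesssim\|\beta\|_\cA,\label{P1}\\
\eps\,|\dv(f\,d\beta)|_4\lesssim\|f\|_\cM\|\beta\|_\cA,\qquad
|x^{-2}\dv(f\,du)|_4\lesssim\eps^{-1/2}\|f\|_\cM\|\Psi\| .\label{P2}
\end{gather}
The second estimate in (\ref{P1}) follows from $\nabla f\otimes\xi=\nabla(f\otimes\xi)-f\otimes\nabla\xi$, and the third from $z\cH\beta'=\beta(1)-\beta$. In the first estimate of (\ref{P2}), the term with five derivatives on $f$ is bounded by $\eps|f|_5|\beta|_{5,\infty}$. In the second, it is bounded by $|zf|_{5,\infty}|x^{-2}du|_4$ on $x\le\frac12$ and by $|f|_5|u|_{5,\infty}$ on $x\ge\frac12$.

In (\ref{C}) we replace $-(u-b)/z$ by $\cH(u'-b')$. The two agree when (\ref{bc}) holds. The reduced system then takes the form $\cF(\Psi)=0$, with
\[
\cF:\ X\to Y_4\times Y_4\times\Pi Z_3\times H^5 .
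\]
The components of $\cF$ are the right-hand sides of (\ref{E1}) and (\ref{E2}), $\Pi\cC$, and $(u-b)|_{x=1}$.

\medskip\noindent\textbf{(ii) The linear operator.} Define
\begin{multline*}
\cF_0\Psi=\big(\cR w-u'+\eps q\Delta w,\ \ \cR u-w'+x^{-2}\Delta u,\\
\dv\zeta'-\Pi\,d(w'+\cH u'),\ \ u|_{x=1}\big).
\end{multline*}

\noindent\textbf{Lemma 1.} \emph{$\cF_0$ is an isomorphism, and $\|\cF_0^{-1}\|\lesssim1$.}

\medskip\noindent\emph{Proof.} Boundedness follows from (\ref{basic}) and (\ref{P1}). We solve $\cF_0\Psi=(f_1,f_2,f_3,f_4)$. The third component determines $\zeta$ from $w$ and $u$, with the required bound, by the Remark in Section 2.

Let $\lambda$ run over the eigenvalues of $-\Delta$. Since $K>1$, the Lichnerowicz estimate gives $\lambda=0$ or $\lambda>2$. On the $\lambda$-eigenspace put $u_0=x^{\lambda+2}f_4$. Direct integration gives $|\cR u_0|_4+|x^{-2}\Delta u_0|_4\lesssim\|f_4\|_5$. After subtracting $u_0$ we may assume $f_4=0$.

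Consider on $(0,1)$ the operator
\[
T_\lambda=-\cR+V,\qquad V=\frac1z+\frac{\lambda}{x^2}.
\]
We invert it by the Lax--Milgram lemma, in the completion of $C_c^\infty(0,1)$ for the form $\int(zu'^2+Vu^2)$. This space contains $H^1_0(0,1)$. The inverse is self-adjoint, and $V\ge1/z$ gives
\begin{equation}\label{Tz}
0\le T_\lambda^{-1}\le z .
\end{equation}

Next we prove a separation estimate of Everitt--Giertz type \cite{EG}. The two terms of $V'$ have opposite signs, so
\[
zV'^2\le\max\big(z^{-3},\,4\lambda^2x^{-6}\big)\le2V^3 .
\]
Let $T_\lambda u=f$ and $V_j=\min(V,j)$. Completing the square gives
\[
zu'(V_ju)'\ge-\frac{zV_j'^2}{4V_j}\,u^2\ge-\tfrac12V_j^2u^2 .
\]
Testing the equation with $V_ju$ therefore yields $\int fV_ju\ge\frac12\int V_j^2u^2$. Letting $j\to\infty$ we obtain
\begin{equation}\label{sep}
\|Vu\|_{L^2}\le2\|f\|_{L^2},\qquad \|\cR u\|_{L^2}\le3\|f\|_{L^2}.
\end{equation}
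Since $\int zu'^2<\infty$, the limit of $zu'$ at $x=1$ is zero, so $u'=-\cH\cR u\in L^2$. Since $u/z\in L^2$, we also have $u(1)=0$.

Now take $\sigma=(zw'-u)'$ as the unknown, and let $T=\bigoplus_\lambda T_\lambda$. As $zw'-u$ vanishes at $x=1$, we have $w'=u/z-\cH\sigma$. The second equation then gives
\begin{equation}\label{uw}
u=T^{-1}(\cH\sigma-f_2),\qquad w=-\cH^*(z-T^{-1})\cH\sigma-\cH^*T^{-1}f_2 .
\end{equation}
The first equation, divided by $q$, becomes
\begin{equation}\label{S}
(q^{-1}+\eps\,\mathcal S)\,\sigma=f,\qquad
\mathcal S=\bigoplus_\lambda\lambda\,\cH^*(z-T_\lambda^{-1})\cH,
\end{equation}
with $f=q^{-1}f_1+\eps\cH^*\Delta T^{-1}f_2$. By (\ref{sep}), $|f|_4\lesssim|f_1|_4+|f_2|_4$. By (\ref{Tz}), $\mathcal S$ is non-negative, and it commutes with $\Delta$.

Project (\ref{S}) onto finitely many eigenspaces. The projected operator is bounded and positive definite, so it is invertible. Pair the projected equation with $(1-\Delta)^s\sigma$. The term with $\mathcal S$ is non-negative, and the commutator of $(1-\Delta)^{s/2}$ with $q^{-1}$ has order $s-1$. Hence
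\[
|\sigma|_0\lesssim|f|_0,\qquad |\sigma|_s\lesssim|f|_s+|\sigma|_{s-1}\quad(1\le s\le4),
\]
uniformly in $\eps$ and in the projection. A weak limit solves (\ref{S}) with $|\sigma|_4\lesssim|f|_4$. It is unique by positivity.

Finally, (\ref{sep}) and (\ref{uw}) bound $u$ and $w'$. The identities $\cR w=\sigma+u'$ and $\eps\Delta w=(f_1-\sigma)/q$ bound the rest of $\|\Psi\|$. \hfill$\square$

\medskip\noindent\textbf{(iii) The remainder.}

\medskip\noindent\textbf{Lemma 2.} \emph{For small $\eps$ the map $\cF$ is smooth on $\|\Psi\|<1$, and}
\[
\|\cF(0)\|\lesssim\eps,\qquad \|D\cF(\Psi)-\cF_0\|\lesssim\sqrt\eps+\|\Psi\|/\sqrt\eps .
\]

\noindent\emph{Proof.} Let $\tau=\eps+\|\Psi\|$, and let a dot denote the derivative along a unit vector of $X$. By (\ref{y}), $b=\eps x^2\beta$ and $\varpi=\eps x^2\beta_1$, where $\beta$ and $\beta_1$ are convergent power series in $\cA$. They satisfy, in $\cA$,
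\[
\beta=-\tfrac12q+O(\tau),\qquad \dot\beta=q(\dot w-\dot u)+O(\tau).
\]
Because $\hat h$ and $h$ have the same area form, we have for one-forms $\xi$ and for $\hat h$-symmetric endomorphisms $B$
\[
\hdv\,\xi=\dv(e^{-2\zeta}\xi),\qquad
(\hdv B)_i=\nabla_jB^j{}_i-\tfrac12\hat h^{jl}B^k{}_l\nabla_i\hat h_{jk}.
\]
Also $\chi=(1+m(\zeta))\zeta'$, with $m$ entire and $m(0)=0$. So every term of $\cF$ is built from power series in $\cA$ or $\cM$ and the bounded operations of step (i). This proves smoothness. At $\Psi=0$ every term is $\eps$ times a function which is smooth on $[0,1]\times S^2$, uniformly in $\eps$. This proves the first bound.

We go through the terms of $D\cF-\cF_0$.
\begin{itemize}
\item The terms $zw'^2$, $zu'^2$, $zu'w'$ and $z\tr\chi^2$ contribute $O(\|\Psi\|)$, by (\ref{P1}).
\item The terms of (\ref{E1}) and (\ref{E2}) containing $b'$ or $\varpi$ contribute $O(\eps)$, since $b'/x=\eps(2\beta+x\beta')$.
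\item The divergence term of (\ref{E1}) is $\eps\alpha e^{-2w}\dv(\alpha e^{-2\zeta}d\beta)$. Varying its coefficients gives $O(\sqrt\eps+\tau)$, by (\ref{P2}) and $\eps|\dv(f\,dq)|_4\lesssim\sqrt\eps\|f\|_\cM$. Varying $\beta$ gives $\eps\Delta(q\dot w-q\dot u)+O(\tau)$. This differs from $\eps q\Delta\dot w$ by $O(\eps|\dot w|_5+\eps|\dot u|_6+\tau)=O(\sqrt\eps+\tau)$.
\item In the divergence term of (\ref{E2}) the coefficients are $1+O(\tau)$ in $\cM$. By (\ref{P2}) it contributes $O(\tau/\sqrt\eps)$.
\item In $\cC$, the terms $d\cH b'$ and $db/x$ contribute $O(\eps)$. Every other term not included in $\cF_0$ is an element of $Z_3$ times a coefficient which is $O(\tau)$ in $\cM$, or has the form $\nabla f\otimes\xi$ of (\ref{P1}). These contribute $O(\tau)$.
\item At the horizon, $\|\dot b(1)\|_5\le\eps|\dot\beta|_{5,\infty}\lesssim\sqrt\eps$. \hfill$\square$
\end{itemize}

By the two lemmas there is a constant $c_0>0$ such that, for small $\eps$, the map $\Psi\mapsto\Psi-\cF_0^{-1}\cF(\Psi)$ is a contraction of the ball $\|\Psi\|\le c_0\sqrt\eps$. So the reduced system has exactly one solution in this ball. At this solution $D\cF$ is invertible, and
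\begin{equation}\label{small}
\|\Psi\|\lesssim\eps .
\end{equation}

\section{Horizon Regularity and the Remaining Einstein Equations}

\noindent\textbf{(i) Angular regularity.} We use Angenent's parameter trick \cite{Angenent}. For nearby $(h,\eps)$ with $\eps>0$ the norms above are equivalent. The trace-free bundles and the ranges of $\Pi$ can be identified smoothly. By the implicit function theorem and uniqueness, the solution varies smoothly in $X$ along smooth families $(h,\ell)$.

Apply this to the family $\psi^*h$, where $\psi$ is a composition of flows of vector fields on $S^2$. By uniqueness the solution for $\psi^*h$ is $\psi^*\Psi$. Hence all iterated angular Lie derivatives of $\Psi$ lie in $X$.

\medskip\noindent\textbf{(ii) Radial regularity.} Put $s=w-u$ and $v=u-b$. The difference of (\ref{E1}) and (\ref{E2}), and (\ref{E2}) itself, can be written as
\begin{gather}
s''+s'^2+\tfrac12\tr\chi^2+2b'\Big(\frac1x-s'\Big)=\frac{\alpha e^{-2w}}{x^2}\,\hdv\Big(\alpha\,d\frac vz\Big),\label{s}\\
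\big(e^{2s-2b}(N^2)'\big)'=\frac{2}{x^2}\big[\alpha q\varpi-\hdv(\alpha\,du)\big].\label{N}
\end{gather}
Note that $b$ depends on the unknowns only through $s$. In this step $C^j$ means $C^j$ in $x\in(0,1]$ with values in $C^\infty(S^2)$.

We know that $u,\zeta\in C^0$ and that $s'$, $\chi$ and $v/z$ are square integrable. So (\ref{s}) gives $s\in C^1$. Suppose that $u,\zeta\in C^j$ and $s\in C^{j+1}$. Then (\ref{N}) gives $N^2\in C^{j+2}$. Since $N^2$ vanishes at $z=0$, we get $e^{2u}=N^2/z\in C^{j+1}$, and then $v/z\in C^j$. The equation $\Pi\cC=0$ is a linear elliptic equation for $\zeta'$ with $C^j$ coefficients and source. It is invertible by (\ref{small}), so $\zeta\in C^{j+1}$. Finally (\ref{s}) gives $s\in C^{j+2}$. By induction, $\Psi$ is smooth up to $x=1$. The same argument applies to its derivatives along a family $(h,\ell)$.

Since $v(1)=0$, we have $x^{-4}e^{-4v}=1+zf$ with $f$ smooth. In the coordinates $X_\pm=\sqrt z\,e^{\pm t/2\ell}$, so that $z=X_+X_-$, the fields become
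\[
ds^2=\ell^2e^{2u}\big(4\,dX_+dX_-+f\,dz^2\big)+\varrho^2\hat h,\qquad
F=\frac{2a\ell^2}{x^2}\,dX_+\wedge dX_- .
\]
They are smooth up to $X_\pm=0$, and $2\ell\,\partial_t=X_+\partial_+-X_-\partial_-$. This proves (a).

Near $x=0$ the functions $w$ and $u$ are $H^2$ in $x$, so $w'$ and $u'$ are continuous up to $x=0$. By $\Pi\cC=0$, so is $\zeta'$. Equations (\ref{E1}) and (\ref{E2}) then bound $w''$ and $xu''$, and the $x$-derivative of $\Pi\cC=0$ bounds $\zeta''$. This proves (b). Since $x^{-2}du$ is square integrable, $u'(0)$ is constant on $S^2$.

\medskip\noindent\textbf{(iii) The remaining equations.} Define
\[
\mathsf e=Pe^{2w}\cE_{nn},\qquad \mathsf j=-z\,\cC,\qquad
\Sigma=\alpha Pe^{2w}\gamma^{-1}\cE|_{S^2}.
\]
The endomorphism $\Sigma$ is trace-free by (\ref{E1}). The one-form $\mathsf j$ lies in $\cK$ for every $x$, and vanishes at $x=1$. The Gauss identity gives
\begin{multline*}
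\mathsf e=-K_{\hat h}+\hat\Delta w+|du|^2_{\hat h}+q(\alpha^{-1}-\varpi)\\
+\frac{e^{2w}}{\alpha^2}\Big[\big(1-xz(w'+u')\big)(1-xs')-\tfrac12zx^2\tr\chi^2\Big].
\end{multline*}
Thus $\mathsf e$ is bounded, and $\mathsf e\to-K+q+1=0$ as $x\to0$. This is where the relation (\ref{flux}) between flux and curvature is used.

Equation (\ref{U}) and the gauge field equation hold, so the Bianchi identity gives $\dv_g\cE=0$. Its tangential and normal parts are
\begin{gather}
-x^2\mathsf j'+\hdv\,\Sigma=\mathsf e\,d\alpha,\label{B1}\\
\alpha\,\mathsf e'=z^{-1}\hdv\big(\alpha^2e^{-2w}\mathsf j\big)+\tr(\chi\Sigma).\label{B2}
\end{gather}
Let $J=\sup_x\|\mathsf e\|_0$. The map $(\xi,\Sigma)\mapsto\xi+\hdv\,\Sigma$ from $\cK\oplus H^1$ to $L^2$ is an isomorphism for $\zeta=0$. By (\ref{small}) it remains one, with uniformly bounded inverse. Since $|d\alpha|\lesssim\eps x^2$, Eq.~(\ref{B1}) gives
\[
\|\mathsf j'\|_0+\|\Sigma\|_1\lesssim\eps J .
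\]
We integrate from the horizon and use that $\cK$ is finite-dimensional, obtaining $\|\mathsf j\|_1\lesssim\eps zJ$. Equation (\ref{B2}) now gives $\|\mathsf e'\|_0\lesssim\eps(1+\|\chi\|_4)J$. Integrating from infinity we find $J\lesssim\eps J$.

For small $\eps$ this forces $J=0$, and hence $\mathsf j=0$ and $\Sigma=0$. So $\cE=0$ and all field equations hold.

\medskip
Property (c) follows from $0<y\lesssim\eps$, which gives $E>a$ and $0<L<\rho$. For (d), the horizon metric is $\ell^2e^{2s}\hat h$ at $x=1$, and $H^4\subset C^2$. The Komar integral gives
\begin{equation}\label{mass}
M=\frac{\mu|h|}{4\pi},\qquad \mu=\ell\big(\tfrac12-u'(0)\big),
\end{equation}
with $u'(0)=O(\eps)$ by (\ref{small}). Theorem 1 is proved.

\section{Black Holes with Prescribed Flux or Shape}

Theorem 1 has the following consequences.

\medskip\noindent\textbf{(A) Prescribed flux.} \emph{Let $\Omega$ be any smooth positive two-form on the Riemann sphere with $2a\oint\Omega<1$. Then static black holes with flux form $\Omega$, and with $h$ in the given conformal class, exist for every sufficiently large mass.}

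In the normalization of \cite{GKNP2}, $\oint\Omega=\sqrt{4\pi}\,Q$, and the condition reads $\sqrt{8\pi}f_0Q<1$. Negative charges are obtained from $F\to-F$.

To prove (A), let $h_0$ be the unit round metric and let $\langle\cdot\rangle$ be its average. Write $8\pi a\Omega=\psi\,\omega_{h_0}$, so that $\eta=\langle\psi\rangle\in(0,1)$. For $h=e^{2f}h_0$, Eq.~(\ref{flux}) becomes
\[
1-\Delta_0f-e^{2f}=\psi .
\]
Up to adding a constant to $f$, this is the Euler--Lagrange equation of
\[
\big\langle|df|^2+2(1-\psi)f\big\rangle-(1-\eta)\log\langle e^{2f}\rangle .
\]
Moser's inequality \cite{Moser} states that $\log\langle e^{2f}\rangle\le\langle|df|^2\rangle+C$ when $\langle f\rangle=0$. Since $\eta>0$, the functional is coercive on such $f$. It has a minimizer, which is smooth. The resulting $h$ has $K>1$, so Theorem 1 applies. The mass is continuous in $\ell$ and tends to infinity, so it takes every large value.

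\medskip\noindent\textbf{(B) Sharpness.} Take $L=\frac12(E-a)^2$ on the branch $E\ge a$, which contains (\ref{sph}). Consider any electrostatic solution with the asymptotics (b). The scalar curvature of its static slice is $16\pi\rho$, and $\varrho^2$ times this curvature tends to $2(K-1)$. Since $\rho\ge aD\ge0$, we must have $K\ge1$. By Gauss--Bonnet, its total flux obeys
\[
8\pi a\,\Big|\oint\Omega\Big|\le\oint(K-1)\,\omega_h=4\pi-|h|<4\pi .
\]
So the charge bound in (A) cannot be improved.

\medskip\noindent\textbf{(C) Absence of symmetry.} Consider an isometry between the static slices of two of our solutions which preserves $N$. It preserves the stress tensor. Hence it preserves $E$ and the direction of the field, and therefore the field lines and the potential $a\ell(r-1)$ measured from the horizon. It also preserves $\kappa$, and so $\ell$. Thus it acts on the angles alone, and letting $r\to\infty$ shows that it is an isometry between the two metrics $h$.

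Consequently, if $h$ has no isometries, the black hole has no spatial symmetry. Non-isometric $h$ give different black holes. Fixing $Q$ fixes only $|h|$, and $\ell_0$ is locally uniform. So the family is infinite-dimensional at fixed $Q$ and fixed large $M$. For round $h$, uniqueness makes the solution spherical, and in the square-root model it is (\ref{sph}).

\medskip\noindent\textbf{(D) Prescribed shape.} Any metric of positive curvature on $S^2$ has $K>1$ after a constant rescaling. By (d) it is a $C^2$ limit of rescaled horizon metrics. For example, a static horizon can be arbitrarily close to any triaxial ellipsoid.

\medskip\noindent\textbf{(E) $R^2$-gravity.} It is shown in \cite{GKNP2} that Palatini $R+\alpha R^2$ gravity with a dilaton has a confining phase in which the dilaton is constant, at a critical point of its potential. The Einstein-frame gauge Lagrangian is then
\[
-\frac{F^2}{4e_{\rm eff}^2}-\frac{f_{\rm eff}}2\sqrt{-F^2}-V_{\rm eff}.
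\]
If $e_{\rm eff}^2,f_{\rm eff}>0$ and $\Lambda_{\rm eff}=0$, this satisfies (\ref{class}) with $e=e_{\rm eff}$ and $a=e_{\rm eff}^2f_{\rm eff}/\sqrt2$. So Theorem 1 applies there too. It also applies to the leading-logarithm Lagrangian $L\propto E^2\log(E^2/a^2)-E^2+a^2$.

\section{First Law with an Angle-Dependent Potential}

Let $\varphi=a\ell(r-1)$ be the electric potential measured from the horizon. Define a function on $S^2$ by
\[
c=\lim_{r\to\infty}\big(\varrho-\varphi/a\big)=\ell\big(1+s'(0)\big).
\]
The nonzero eigenvalues of $-\Delta$ exceed $2$. Hence there is a unique function $\Phi$ with
\begin{equation}\label{Phi}
(\Delta+2)\,\Phi=2a\,(\mu-c).
\end{equation}
By uniformization, every variation of $h$ is conformal up to a diffeomorphism.

\medskip\noindent\textbf{Theorem 2.} \emph{For any variation of $\ell$ and any conformal variation of $h$, the black holes of Theorem 1 satisfy
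\begin{equation}\label{law}
\delta M=\frac{\kappa}{8\pi}\,\delta A_H+\oint\Phi\,\delta\Omega ,
\end{equation}
where $A_H$ is the horizon area. At fixed $h$ and large $\ell$ their free energy is}
\begin{equation}\label{free}
\mathcal G\equiv M-\frac{\kappa A_H}{8\pi}=\frac{\ell}{16\pi}\Big[|h|+\eps\oint(K-1)^2\omega_h+O(\eps^2)\Big].
\end{equation}

\noindent\emph{Proof.} We follow the Hamiltonian method of Sudarsky and Wald \cite{SW}, varying at fixed $x$ and fixed angles. Write $\delta h=\vartheta h$. Then
\begin{equation}\label{dO}
\delta\omega_h=\vartheta\,\omega_h,\qquad 8\pi a\,\delta\Omega=-\tfrac12(\Delta\vartheta+2\vartheta)\,\omega_h .
\end{equation}
Let bars refer to the static slice and its spheres, with $\bar\gamma=\varrho^2\hat h$ and unit normal $\nu$. The Einstein equations give
\[
\bar R=16\pi\rho,\qquad
\bar\nabla^2N-(\bar\Delta N)\bar g-N\,\overline{\rm Ric}=-8\pi NED\,\bar\gamma .
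\]
Vary the first equation, multiply by $N$, and integrate by parts using the second. Since $\delta\rho=E\,\delta D$ and $NE=\partial_\nu\varphi$, the result is
\begin{equation}\label{I}
I(x)=I(1)+16\pi\varphi\oint\delta\Omega,
\end{equation}
where
\[
I=\oint\big[\partial_\nu N\,\tr_{\bar\gamma}\delta\bar\gamma-N\big(2\,\delta\bar\theta+\bar k\cdot\delta\bar\gamma\big)\big]\varrho^2\omega_h .
\]
Let a star denote $(\ell\alpha)^{-1}\partial_r$. Then $\bar\theta=2N\varrho_*/\varrho$, and
\begin{multline*}
I=\oint\Big[2\varrho(N^2)_*\,\delta\varrho-2\varrho\varrho_*\,\delta N^2-4N^2\varrho\,\delta(\varrho_*)\\
-\big(2N^2\varrho\varrho_*-\varrho^2(N^2)_*\big)\vartheta
+\frac{N^2\varrho^2x^2}{\ell\alpha}\tr\big(\chi\,\hat h^{-1}\delta\hat h\big)\Big]\omega_h .
\end{multline*}

At the horizon $N^2=\delta N^2=0$ and $(N^2)_*=2\kappa$, so $I(1)=2\kappa\,\delta A_H$. As $x\to0$,
\[
N^2=1-\frac{2\mu}{\varrho}+o(x),\qquad \varrho^2(N^2)_*\to2\mu,\qquad
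\varrho_*=\alpha^{-1}e^{s}(1-xs')=1+o(x).
\]
These relations may be varied, since $\Psi$ is smooth in the parameters with values in $X$. The last term of $I$ tends to zero, because $\chi$ is bounded and trace-free while $\hat h^{-1}\delta\hat h\to\vartheta\,{\rm Id}$. Therefore
\[
I=\oint\big[4\,\delta\mu-(2\varphi/a+2c-6\mu)\,\vartheta\big]\omega_h+o(1).
\]
By (\ref{dO}) the terms in $\varphi$ cancel in (\ref{I}). Using (\ref{mass}) we are left with
\[
\delta M=\frac{\kappa}{8\pi}\,\delta A_H+\frac1{8\pi}\oint(c-\mu)\,\vartheta\,\omega_h .
\]
By (\ref{Phi}) and (\ref{dO}) the last term equals $\oint\Phi\,\delta\Omega$. This proves (\ref{law}).

At fixed $h$, the first law and $\kappa=1/(2\ell)$ give $\ell\,\partial_\ell\mathcal G=\kappa A_H/8\pi$. Integrating (\ref{N}) over the exterior and using (\ref{small}), we obtain
\[
-\ell^2\partial_\ell(\mathcal G/\ell)=M-\frac{\kappa A_H}{4\pi}
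=\frac{\ell\eps}{8\pi}\oint q^2\omega_h+O(\ell\eps^2).
\]
By (d), $\mathcal G/\ell\to|h|/16\pi$ as $\ell\to\infty$. Integration in $\ell$ gives (\ref{free}). \hfill$\square$

\medskip\noindent\textbf{Remark.} For the solution (\ref{sph}) with $Q>0$ put $k=1-\sqrt{8\pi}f_0Q$. Normalizing $N\to1$ gives $h=k\,h_0$, $M=m/\sqrt k$ and $\mu=m/k^{3/2}$. Equation (\ref{Phi}) then gives
\[
\Phi=a\mu+\frac1{\sqrt k}\Big(\frac{Q}{\sqrt{4\pi}\,r_0}-a\,r_0\Big),
\]
where $r_0$ is the horizon radius. The term $a\mu$ accounts for the variation of $k$ in $M$, and (\ref{law}) reduces to the first law of \cite{GKNP2}.

\section{Discussion}

In a confining theory the energy density falls off only as $1/r^2$. The angular distribution of the flux therefore survives at infinity as the curvature of a cone, which cannot happen in Maxwell theory. We have shown that:
\begin{itemize}
\item every smooth positive distribution below the sharp charge bound is realized by regular static black holes, with no source other than the gauge field;
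\item mass and charge do not determine the black hole, and staticity does not imply any spatial symmetry;
\item the first law holds, with the flux in each direction as a separate charge.
\end{itemize}

The results are limited to $\Lambda_{\rm eff}=0$ and to masses above a threshold which depends on $h$. They concern the exterior together with its horizon. The borderline case $\min K=1$, small masses, non-zero $\Lambda_{\rm eff}$ and dynamical stability are not treated.

We end with the thermodynamic cost of the hair. At fixed charge the area $|h|$ is fixed, and so is $\oint K\omega_h=4\pi$. Let $\bar K=4\pi/|h|$ be the mean curvature of $h$, that is, the average of $K$. By (\ref{free}), the free energy differs from that of the spherical black hole with the same charge and temperature by
\[
\mathcal G-\mathcal G_{\rm sph}=\frac{e^2}{128\pi^2a^2\ell}\oint(K-\bar K)^2\,\omega_h+O(\ell^{-3}).
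\]
The integral is the Calabi energy of $h$. Thus each non-round member of the family has, at low enough temperature, a higher free energy than the spherical one, and the difference tends to zero as the black hole grows.

\end{document}
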